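\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Euler equations with critical damping]
{The time asymptotic profile for the compressible Euler equations with critical time-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 35L67, 35B40, 35Q31.}
\keywords{Compressible Euler equations, critical damping, self-similar wave, shock wave, large data}

\begin{document}

\begin{abstract}
We study the isentropic Euler equations with the critical damping $-\frac{\mu}{1+t}\rho u$ and far-field densities $\rho_->\rho_+>0$. The diffusion wave of the subcritical theory is replaced by a nonlinear wave depending on $x/(1+t)$, which we construct for all $\mu>0$ and all $\rho_\pm$. There is a sharp threshold $R_*(\gamma,\mu)$. If $\rho_-/\rho_+\le R_*$, the wave is continuous and attracts every bounded entropy solution whose data equal the far-field states outside a bounded interval. If $\rho_-/\rho_+>R_*$, the wave contains a shock and no such solution stays continuous. The wave with a shock attracts all solutions with an admissible front, provided that $\mu\le\frac{\gamma+1}{\gamma-1}$, or the wave is strong, or the density satisfies a lower bound. Solutions with an admissible front exist for all data. Neither the wave nor the perturbation is assumed to be small.
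\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the motion of a gas under time-dependent friction,
\begin{equation}\label{e0}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\Big(\dfrac{m^2}{\rho}+p(\rho)\Big)_x=-\dfrac{\mu}{(1+t)^\lambda}m,
\end{cases}
\qquad (\rho,m)\to(\rho_\pm,0)\quad\mbox{as } x\to\pm\infty .
\end{equation}
The unknowns are the density $\rho$ and the momentum $m=\rho u$. The pressure is $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$, and $\mu>0$. We assume $\rho_->\rho_+>0$; the opposite order follows by reflection.

For $\lambda=0$, Hsiao and Liu \cite{HL} proved that small smooth solutions approach the diffusion wave, which is the self-similar solution of the porous media equation. See \cite{Ni} for better rates and \cite{ES,HP} for weak solutions. Cui, Yin, Zhang and Zhu \cite{CYZZ} treated $0<\lambda<1$; see also \cite{FS,GHW}. For $\frac17<\lambda<1$, Geng, Huang, Jin and Wu \cite{GHJW} showed that the diffusion wave must be corrected. For small smooth solutions they justified an expansion
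\begin{equation}\label{exp}
\rho\approx\sum_{i=0}^{k_0(\lambda)}(1+t)^{-i(1-\lambda)}\rho^{(i)}\Big(\frac{x}{(1+t)^{(1+\lambda)/2}}\Big),
\end{equation}
in which $\rho^{(0)}$ is the diffusion wave and $k_0(\lambda)\to\infty$ as $\lambda\to1$.

At the critical value $\lambda=1$ all terms of \eqref{exp} have the same size, and this description breaks down. Near a constant state it is known that small smooth solutions are global if $\mu>2$ and may blow up if $\mu\le2$; see Pan \cite{P1,P2} and Sugiyama \cite{S1,S2}. Smooth solutions of larger amplitude were studied in \cite{CLLMZ}. Asymptotic profiles of small smooth solutions with $\mu>2$ were obtained by Geng, Lin and Mei \cite{GLM} and by Cai, Liu, Mei and Wang \cite{CLMW}. To our knowledge, the nonlinear wave which takes the place of \eqref{exp} has not been identified, and the profile of large solutions joining two different positive densities is unknown. These are the questions we address.

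From now on $\lambda=1$, and we write $t$ in place of $1+t$. With $U=(\rho,m)$ and $U_\pm=(\rho_\pm,0)$, the problem is
\begin{equation}\label{e1}
\rho_t+m_x=0,\qquad m_t+(mu+p(\rho))_x=-\frac\mu t\,m\quad(t>1),\qquad U(x,1)=U_0(x).
\end{equation}
We assume that, for some constants $M_0$ and $x_1$,
\begin{equation}\label{data}
0\le\rho_0\le M_0,\qquad |m_0|\le M_0\rho_0,\qquad U_0(x)=U_\pm\quad\mbox{for }\pm x>x_1 .
\end{equation}
The far-field sound speeds are $c_\pm=\rho_\pm^{(\gamma-1)/2}$. The energy and its flux are
\[
\eta=\tfrac12\rho u^2+\frac{p}{\gamma-1},\qquad \psi=u(\eta+p),
\]
with $u=0$ in vacuum. An \emph{entropy solution} is a weak solution of \eqref{e1} such that $0\le\rho\le M$ and $|m|\le M\rho$ for some $M$, and
\[
\iint\Big(\eta\phi_t+\psi\phi_x-\frac\mu t\rho u^2\phi\Big)dxdt+\int\eta(U_0)\phi(x,1)dx\ge0
\]
for all $0\le\phi\in C_c^1(\R\times[1,\infty))$. Its dissipation measure is
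\begin{equation}\label{nu}
\nu=-\Big(\eta_t+\psi_x+\frac\mu t\rho u^2\Big)\ge0 .
\end{equation}

Our first result gives the profile.

\begin{theorem}\label{T1}
There is a number $R_*=R_*(\gamma,\mu)<\infty$, with $R_*=1$ for $\mu\le2$, $R_*>1$ for $\mu>2$ and $R_*\to\infty$ as $\mu\to\infty$, such that the following holds. For all $\rho_->\rho_+>0$ the system in \eqref{e1} has a self-similar entropy solution $\tilde U(\xi)=(\tilde\rho,\tilde m)(\xi)$, $\xi=x/t$, with nonincreasing density. It equals $U_-$ for $\xi\le-c_-$, equals $U_+$ for $\xi$ larger than some $\xi_*$, and is Lipschitz continuous on $(-\infty,\xi_*)$. Moreover:
\begin{enumerate}
\item[(i)] if $\rho_-/\rho_+\le R_*$, then $\xi_*=c_+$ and $\tilde U$ is Lipschitz continuous on $\R$;
\item[(ii)] if $\rho_-/\rho_+>R_*$, then $\xi_*>c_+$ and $\tilde U$ has a Lax shock at $\xi_*$.
\end{enumerate}
\end{theorem}

Every continuous wave, including the one at the threshold, attracts all entropy solutions.

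\begin{theorem}\label{T2}
Let $\rho_-/\rho_+\le R_*$, and let $U$ be any entropy solution of \eqref{e1}--\eqref{data}. Define $x_0$ by $\int_\R(\rho_0(x)-\tilde\rho(x-x_0))dx=0$. Then
\[
\Big\|U(\cdot,t)-\tilde U\Big(\frac{\cdot-x_0}{t}\Big)\Big\|^2\le Ct^{-\theta}
\qquad\mbox{whenever}\quad 0<\theta\le2,\quad\theta<\frac{2(\mu+2\gamma)}{3(\gamma+1)} .
\]
In particular one can always take $\theta=\frac43$, and one can take $\theta=2$ if $\mu>\gamma+3$.
\end{theorem}

For waves with a shock we need a condition on the leading edge of the solution. For $j>\rho_+c_+$ there is exactly one Lax shock with right state $U_+$ and speed $j/\rho_+$. Let $D(j)$ be the energy it dissipates per unit time, and put $D(j)=0$ for $j\le\rho_+c_+$. We say that an entropy solution has an \emph{admissible front} if there is a Lipschitz function $h$ on $[1,\infty)$ with $h'\ge c_+$ such that
\begin{equation}\label{front}
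U=U_+\ \mbox{ for } x>h(t),\qquad \nu(\R\times J)\ge\int_JD(\rho_+h'(t))\,dt
\end{equation}
for every open interval $J\subset(1,\infty)$. Thus a supersonic front must cost at least as much energy as a shock of the same speed. The condition does not restrict the data.

\begin{proposition}\label{P1}
{\rm(i)} For all data satisfying \eqref{data} there is an entropy solution with an admissible front.

{\rm(ii)} Let $U$ be an entropy solution of \eqref{e1}--\eqref{data} such that, for almost every $t$, $U(\cdot,t)$ has an essential left limit at every point, for example $U(\cdot,t)\in BV_{loc}$. Then $U$ has an admissible front. If $U$ is continuous, one can take $h'=c_+$.
\end{proposition}

\begin{theorem}\label{T3}
Let $\rho_-/\rho_+>R_*$. There are constants $R^*(\gamma,\mu)<\infty$ and $\underline\rho(\gamma,\mu,\rho_\pm)<\rho_+$ with the following property. Let $U$ be an entropy solution of \eqref{e1}--\eqref{data} with an admissible front $h$, and assume one of the conditions
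\[
{\rm(a)}\ \ \mu\le\frac{\gamma+1}{\gamma-1};\qquad
{\rm(b)}\ \ \frac{\rho_-}{\rho_+}>R^*;\qquad
{\rm(c)}\ \ \rho\ge\underline\rho\ \mbox{ for all large } t.
\]
Then, for some $\delta>0$,
\[
\int_\R|U(t\xi,t)-\tilde U(\xi)|^2d\xi+\Big|\frac{h(t)}t-\xi_*\Big|\le Ct^{-\delta}.
\]
\end{theorem}

The same argument shows, with no restriction on the parameters, that $R_*$ is the exact threshold for global regularity.

\begin{corollary}\label{C1}
There exist data satisfying \eqref{data} for which \eqref{e1} has a global continuous entropy solution if and only if $\mu>2$ and $\rho_-/\rho_+\le R_*(\gamma,\mu)$.
\end{corollary}

\begin{remark}
The known threshold $\mu=2$ is thus the small-amplitude end of a curve in the $(\mu,\rho_-/\rho_+)$ plane. Above this curve all smooth data of the form \eqref{data} lose their regularity, however small their derivatives are. A large-amplitude global existence theorem for $\lambda=1$, of the kind considered in \cite{CLLMZ}, must therefore limit the amplitude in terms of $\mu$.
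\end{remark}

\begin{remark}
For $\mu\le\frac{\gamma+1}{\gamma-1}$, which means $\mu\le6$ when $\gamma=\frac75$, Theorems \ref{T2} and \ref{T3} cover all end states and all data \eqref{data}, vacuum included. For larger $\mu$ there remains the bounded range $R_*<\rho_-/\rho_+\le R^*$, where we prove convergence only under {\rm(c)}. We do not know whether {\rm(c)} can be removed there, and we have not tried to optimize $\delta$.
\end{remark}

\begin{remark}
The value $\theta=2$ is the limit, as $\lambda\to1$, of the exponent $1+\lambda$ obtained in \cite{GHJW} for the squared $L^2$ norm of the remainder in \eqref{exp}. Since $\theta>1$ is always allowed, Theorem \ref{T2} also gives the exact rate without the shift:
\[
t^{1/2}\|U(\cdot,t)-\tilde U(\cdot/t)\|\to|x_0|\,\|\tilde U'\| .
\]
\end{remark}

We use the relative entropy method of Dafermos \cite{Da1} and DiPerna \cite{Di1}. As in \cite{HL,HP,Ni}, it is combined with a multiplier built from the antiderivative of the density. The idea of following a shock along a curve adapted to the weak solution, and of using the dissipation on that curve, comes from \cite{Di1} and from Leger and Vasseur \cite{LV}; see \cite{Kr} for finite-time estimates for balance laws.

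The difficulty at $\lambda=1$ is that the compression of the wave and the friction are both of order $1/t$, so that no small parameter is available. Two new facts overcome it. First, the compression satisfies exact bounds at every amplitude (Lemmas \ref{Lq1} and \ref{Lq2}). Second, the relative energy can be continued beyond the shock in such a way that adding $D(\rho_+h/t)$ produces a global Lyapunov function (Lemmas \ref{Lout} and \ref{LG}).

The wave is constructed in section 2. Section 3 contains an energy identity for weak solutions and the proof of Theorem \ref{T2}. Theorem \ref{T3} and Corollary \ref{C1} are proved in section 4, and Proposition \ref{P1} in the Appendix.

\medskip
\noindent{\bf Notations}. \ The norm of $L^2(\R)$ is $\|\cdot\|$. Positive constants $C,c$ may depend on the parameters and on the solution, but not on $x$ or $t$. Solutions are taken weakly continuous in $t$, so it suffices to prove $L^2$ bounds for almost every $t$. We put
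\[
v=\frac1\rho,\quad P(v)=\frac{v^{-\gamma}}\gamma,\quad e(v)=\frac{v^{1-\gamma}}{\gamma(\gamma-1)},\quad \kappa=\frac{\gamma+1}2,\quad a(v)=\sqrt{-P'(v)}=v^{-\kappa},
\]
and $v_\pm=1/\rho_\pm$, $p_\pm=P(v_\pm)$, $a_\pm=a(v_\pm)=\rho_\pm c_\pm$. Finally,
\begin{gather*}
f(v|\bar v)=f(v)-f(\bar v)-f'(\bar v)(v-\bar v),\\
\Pi(v,\bar v)=(P(\bar v)-P(v))(v-\bar v)=e(v|\bar v)+e(\bar v|v).
\end{gather*}

\section{The self-similar wave}
We begin with two facts about the pressure law.

\begin{lemma}\label{Lalg}
For $v,\bar v>0$,
\begin{gather}
\bar vP(v|\bar v)=\Pi(v,\bar v)+(\gamma-1)e(v|\bar v)\le\gamma\Pi(v,\bar v),\label{alg}\\
\Pi(v,\bar v)=\Phi(v/\bar v)\,\bar vP(v|\bar v),\qquad \Phi(r)=\frac{(r-1)(1-r^{-\gamma})}{r^{-\gamma}-1+\gamma(r-1)}.\label{Phi}
\end{gather}
The function $\Phi$ is strictly decreasing, $\Phi(1)=1/\kappa$, $\Phi(\infty)=1/\gamma$, and $-r\Phi'(r)<1$ for $r>1$.
\end{lemma}
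\begin{proof}
The identities follow by substitution, and the inequality from $e(v|\bar v)\le\Pi(v,\bar v)$. For $r=e^{2x}$,
\[
\frac1\Phi=\kappa+\frac\gamma2\coth\gamma x-\frac12\coth x,\qquad
r\frac{d}{dr}\frac1\Phi=\frac1{4\sinh^2x}-\frac{\gamma^2}{4\sinh^2\gamma x}.
\]
The last expression is positive because $|\sinh\gamma x|>\gamma|\sinh x|$. It is less than $\gamma^2/4$ because $\sinh^{-2}x<x^{-2}<\gamma^2\coth^2\gamma x$. Since $\Phi<1/\kappa<2/\gamma$ for $r>1$, the claims follow.
\end{proof}

For $j>a_+$, the state $(v_j,u_j)$ behind the shock of speed $j/\rho_+$ is determined by
\begin{equation}\label{RH}
u_j=j(v_+-v_j),\qquad P(v_j)-p_+=ju_j,\qquad v_j<v_+ .
\end{equation}
The next lemma is a form of the classical formula for the entropy production along a shock curve; compare \cite{Di1,LV}.

\begin{lemma}\label{LD}
$D$ is convex and $C^1$ on $\R$. For $j>a_+$,
\begin{equation}\label{Dp}
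D'(j)=\tfrac12u_j^2+e(v_+|v_j),\qquad D''(j)>0 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{RH}, $u_j^2=\Pi(v_j,v_+)$ and
\[
D(j)=(P(v_j)-p_+)u_j-j\big(\tfrac12u_j^2+e(v_j|v_+)\big)=j\big[\tfrac12\Pi(v_j,v_+)-e(v_j|v_+)\big].
\]
Also $dv_j/dj=-2j(v_+-v_j)/(a(v_j)^2-j^2)<0$. The bracket has $v_j$-derivative $-\frac12(a(v_j)^2-j^2)(v_+-v_j)$, hence $j$-derivative $u_j^2/j$. This gives the formula for $D'$. Its right side has negative $v_j$-derivative, and $D,D'\to0$ as $j\downarrow a_+$.
\end{proof}

In the mass coordinate $y$ the system reads $v_t=u_y$, $u_t+P(v)_y=-\mu u/t$. A solution $(\bar v,\bar u)(\zeta)$, $\zeta=y/t$, satisfies
\begin{equation}\label{ode}
\bar u'=-\zeta\bar v',\qquad P(\bar v)'-\zeta\bar u'+\mu\bar u=0,
\quad\mbox{and so}\quad \bar v'=\frac{\mu\bar u}{a(\bar v)^2-\zeta^2}.
\end{equation}
These equations and the jump relations are invariant under $(v,u,\zeta)\mapsto(lv,l^{1-\kappa}u,l^{-\kappa}\zeta)$, $l>0$. We therefore introduce
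\[
\tau=\ln\bar v,\qquad s=\zeta\bar v^{\kappa},\qquad n=\bar u\bar v^{\kappa-1},\qquad
q=-\frac{\bar u'}{\bar v}=\frac{\mu sn}{1-s^2}.
\]
In Eulerian terms $q=-tu_x$ measures the compression of the wave. Put $\Theta=1-s^2+\mu\kappa sn=(1-s^2)(1+\kappa q)$. Then \eqref{ode} becomes
\begin{equation}\label{sn}
\frac{d\tau}{ds}=\frac{\mu n}{\Theta},\qquad \frac{dn}{ds}=\big((\kappa-1)n-s\big)\frac{\mu n}{\Theta},
\end{equation}
and $d\zeta/ds=\bar v^{-\kappa}(1-s^2)/\Theta$. Differentiating $q$ gives
\begin{equation}\label{qeq}
\frac{dq}{d\tau}=1+\gamma q+\frac{(\gamma+1)s^2}{1-s^2}(q-q_*),\qquad q_*=\frac{\mu-2}{\gamma+1}.
\end{equation}
We solve \eqref{sn} with $\tau(0)=0$ and $n(0)=n_0\ge0$. By uniqueness, $n(s)$ is strictly increasing in $n_0$, and it is positive if $n_0>0$.

\begin{lemma}\label{Lorb}
The solution exists on $(-1,1)$ with $\Theta>0$. The functions $n,\tau$ extend continuously to $(s,n_0)\in[-1,1]\times[0,\infty)$, and $n(-1)=0$. On $[0,1]$, $n$ is Lipschitz continuous and $n\ge n_0-1/\kappa$.
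\end{lemma}
\begin{proof}
Let $n_0>0$. For $s<0$ we have $dn/ds>0$, so $0<n\le n_0$ as long as $\Theta>0$. Suppose that $\Theta\to0$ as $s\downarrow s_1\in(-1,0)$. Then $n$ has a positive limit and $dn/ds\to+\infty$. Hence $d\Theta/ds\to-\infty$, which contradicts $\Theta>0$ for $s>s_1$. So the solution exists on $(-1,0]$. From $\Theta>0$ and $d\tau/dn\le1/|s|$ we get
\[
n(s)\le\frac{1-s^2}{\mu\kappa|s|},\qquad 0\le\tau(s)-\tau(-1)\le\frac{n(s)}{|s|}.
\]
For $0<s<1$ we have $0<d\tau/ds<1/(\kappa s)$. Thus $dn/ds\ge-1/\kappa$, and $|dn/ds|\le C(1+n)$ away from $s=0$. These bounds near $s=\pm1$ are locally uniform in $n_0\ge0$. Together with continuous dependence on compact subsets of $(-1,1)$, they prove the lemma.
\end{proof}

\begin{lemma}\label{Lq1}
Let $n_0>0$. Then $n(1)=0$ if and only if $q\le q_*$ on $(0,1)$. The set of such $n_0$ is empty if $\mu\le2$, and is an interval $(0,n_*]$ with $0<n_*<\infty$ if $\mu>2$.
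\end{lemma}
\begin{proof}
If $q$ is bounded, then $n(1)=0$. Suppose that $q(s_0)>q_*$ for some $s_0\in(0,1)$. By \eqref{qeq}, $q$ increases on $[s_0,1)$. Since $d\tau/ds=q/(s(1+\kappa q))\ge c$ there, we get $dq/ds\ge c/(1-s)$, so $q\to\infty$. As $n$ is Lipschitz continuous, this forces $n(1)>0$.

Since $q>0$ on $(0,1)$, the set is empty for $\mu\le2$. Let $\mu>2$. Choose $s_1<1$ such that the right side of \eqref{qeq} is negative when $q=q_*/2$ and $s\ge s_1$. For small $n_0$ we have $q<q_*/2$ on $[0,s_1]$, and therefore on $[0,1)$. So the set is not empty. It has the stated form because $n(1)$ is continuous and nondecreasing in $n_0$, and $n(1)\ge n_0-1/\kappa$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
\emph{Step 1. The right end of the wave.} Fix $n_0>0$. For $0<s\le1$ put
\[
\hat v=\bar v+\bar u/\zeta=\bar v(1+n/s),\qquad F=P(\bar v)-P(\hat v)-\zeta\bar u .
\]
The states $(\bar v,\bar u)$ and $(\hat v,0)$ satisfy the jump relations with speed $\zeta$ exactly when $F=0$. By \eqref{ode},
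\[
\frac{dF}{d\zeta}=-(\mu+1)\bar u-\frac{a(\hat v)^2\bar u}{\zeta^2}<0\quad(0<s<1),\qquad F(0+)=P(1)>0 .
\]
Define the decreasing bijection $r_H:(0,1]\to[1,\infty)$ by $s^2=\frac{1-r_H^{-\gamma}}{\gamma(r_H-1)}$. Then $F$ has the sign of $r_H(s)-1-n/s$. Hence $F$ has a unique zero $s_*\in(0,1]$, and $s_*=1$ if and only if $n(1)=0$. This sign condition also shows that $s_*$ is continuous and nonincreasing in $n_0$.

Let $\sigma$ and $v_+$ be the values of $\zeta$ and $\hat v$ at $s_*$, and let $v_-=e^{\tau(-1)}$. We keep the solution on $(-a_-,\sigma)$ and extend it by $(v_-,0)$ on the left and by $(v_+,0)$ on the right.

If $s_*=1$, then $\sigma=a_+$ and the profile is continuous. If $s_*<1$, then \eqref{RH} holds with $j=\sigma$ and $(v_\sigma,u_\sigma)=(\bar v,\bar u)(\sigma-)$, and $a_+<\sigma<a(v_\sigma)$. In both cases $q$ is bounded on $(-a_-,\sigma)$, by $\Theta>0$ and Lemma \ref{Lq1}. Thus the profile is Lipschitz continuous on $(-\infty,\sigma)$. In the shock case, \eqref{RH} and \eqref{ode} give
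\begin{equation}\label{qs}
q_\sigma:=q(\sigma-)=\frac{\mu\sigma u_\sigma}{v_\sigma(a(v_\sigma)^2-\sigma^2)}
=\frac{\mu\Pi(v_+,v_\sigma)}{v_\sigma P(v_+|v_\sigma)}=\mu\Phi\Big(\frac{v_+}{v_\sigma}\Big).
\end{equation}

\emph{Step 2. Every density ratio occurs once.} We have
\[
\mathcal L(n_0):=\ln\frac{v_+}{v_-}=\int_{-1}^{s_*}\frac{d\tau}{ds}\,ds+\ln r_H(s_*).
\]
This function is continuous. As $n_0\to0$ we have $s_*\to1$ and $\mathcal L\to0$. As $n_0\to\infty$ we have $v_+/v_\sigma=r_H(s_*)\ge1+n_0-1/\kappa\to\infty$, so $\mathcal L\to\infty$.

The integrand $[(1-s^2)/(\mu n)+\kappa s]^{-1}$ is strictly increasing in $n_0$. Moreover $s^2r_H^{2\kappa}=r_H(r_H^\gamma-1)/(\gamma(r_H-1))$ increases with $r_H$. Hence
\[
-\frac{d}{ds}\ln r_H\ge\frac1{\kappa s}>\frac{d\tau}{ds},
\]
so that lowering $s_*$ also increases $\mathcal L$. Therefore $\mathcal L$ is an increasing bijection of $(0,\infty)$. By scaling we obtain a profile for every pair $v_-<v_+$. It is continuous exactly when $v_+/v_-\le R_*$, where $R_*=e^{\mathcal L(n_*)}$ for $\mu>2$ and $R_*=1$ for $\mu\le2$.

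To return to Eulerian variables, put $\bar\xi(\zeta)=\bar u+\zeta\bar v$. This function is continuous by \eqref{RH}, and $\bar\xi'=\bar v$. The required solution is given by
\begin{equation}\label{eul}
\tilde U(\bar\xi(\zeta))=\bar U(\zeta):=(1/\bar v,\bar u/\bar v)(\zeta),\qquad \xi_*=v_+\sigma .
\end{equation}

\emph{Step 3. Large $\mu$.} Fix $v_\pm$ and suppose that the wave has a shock. In this step $C$ is independent of $\mu$. Let $(v^0,u^0)=(\bar v,\bar u)(0)$ and regard $\bar u$ as a function $u(v)$ on $[v^0,v_\sigma]$. With $g=a(v)^2-\zeta^2\in(0,a_-^2]$, \eqref{ode} gives
\[
u_v=-\zeta,\qquad \mu uu_{vv}=-g,\qquad (gu^{-2/\mu})_v=-P''(v)u^{-2/\mu}.
\]
Extended by $\sigma(v_+-v)$ up to $v_+$, the function $u$ is $C^1$ and concave. So $u^0X\le u\le u^0$, where $X=(v_+-v)/(v_+-v^0)$. It follows that
\begin{gather*}
u^0=\int_{v^0}^{v_+}(v_+-v)|u_{vv}|\,dv\le\frac{C}{\mu u^0},\\
g\Big(\frac{u^0}{u}\Big)^{2/\mu}\ge a_+^2-\int_{v^0}^{v_+}P''(v)(X^{-2/\mu}-1)\,dv\ge a_+^2-\frac{C}{\mu-2}.
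\end{gather*}
For large $\mu$ this yields $g\ge a_+^2u/(2u^0)$ and $q_\sigma\le C\mu u^0\le C\sqrt\mu$. But $q_\sigma>\mu/\gamma$ by \eqref{qs}. So $\mu$ is bounded, which proves that $R_*\to\infty$.
\end{proof}

For a wave with a shock, the bound $q\le q_*$ is replaced by the following one.

\begin{lemma}\label{Lq2}
Let $\rho_-/\rho_+>R_*$. Then
\begin{equation}\label{qb}
q(\zeta)\le\mu\Phi\big(v_+/\bar v(\zeta)\big)\le q_\sigma<\mu/\kappa\qquad\mbox{for }\zeta<\sigma,
\end{equation}
and $q(\zeta)<\mu/\gamma$ for $\zeta\le a_+$.
\end{lemma}
\begin{proof}
For $\zeta\le0$ we have $q\le0$. On $(0,\sigma)$ consider $f=q-\mu\Phi(v_+e^{-\tau})$. Where $f\ge0$ we have $q>\mu/\gamma>q_*$, so $dq/d\tau>\mu$ by \eqref{qeq}, and $df/d\tau>0$ by Lemma \ref{Lalg}. If $f\ge0$ at some point, we would get $f(\sigma-)>0$, contrary to \eqref{qs}. The other inequalities in \eqref{qb} follow from the monotonicity of $\Phi$.

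The function $P(\bar v)-p_+-\zeta\bar u$ has derivative $-(\mu+1)\bar u$ and vanishes at $\sigma-$. So it is positive on $(0,\sigma)$. For $0<\zeta\le a_+$ and $r=v_+/\bar v>1$, we conclude that
\[
q=\frac{\mu\zeta\bar u}{\bar v(a(\bar v)^2-\zeta^2)}\le\frac{\mu(P(\bar v)-p_+)}{\bar v(a(\bar v)^2-a_+^2)}
=\frac\mu\gamma\,\frac{1-r^{-\gamma}}{1-r^{-\gamma-1}}<\frac\mu\gamma .\qedhere
\]
\end{proof}

\section{The estimates for the continuous wave}
Let $U$ be an entropy solution of \eqref{e1}--\eqref{data}. The three lemmas of this section hold for both types of wave.

The functions $f$ of $v$ and $u$ used below grow at most linearly as $v\to\infty$, and $\rho f$ extends continuously to vacuum, with $\rho v=1$. We always use this extension. Inequalities proved for finite $v$ then hold in vacuum as well, after multiplication by $\rho$. Note that
\begin{equation}\label{equiv}
\rho\,e(v|\bar v)=\frac{p(\rho|1/\bar v)}{\gamma-1}\quad\mbox{is comparable to}\quad(\rho-1/\bar v)^2
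\end{equation}
for $0\le\rho\le M$ and $v_-\le\bar v\le v_+$. The pairs
\[
\eta_\pm=\tfrac12\rho u^2+\rho e(v|v_\pm),\qquad \psi_\pm=u\eta_\pm+(p-p_\pm)u
\]
differ from $(\eta,\psi)$ by a multiple of $(\rho,m)$ and a constant. So they also satisfy \eqref{nu}.

\begin{lemma}\label{Lfs}
There is $\Lambda\ge c_+$ such that $|\psi_\pm|\le\Lambda\eta_\pm$, and $U=U_\pm$ for $\pm x>x_1+\Lambda(t-1)$.
\end{lemma}
\begin{proof}
If $\rho\ge\rho_+/2$, the inequality follows from \eqref{equiv} and Young's inequality. Otherwise $\eta_\pm\ge c$ and $\psi_\pm$ is bounded. The second claim follows by integrating the energy inequality over trapezoids whose sides move with speeds $\pm\Lambda$.
\end{proof}

We translate $x$ so that $\int(\rho_0-\tilde\rho)dx=0$, and define
\[
y(x,t)=\rho_+x-\int_x^\infty(\rho-\rho_+)\,dx',\qquad \zeta=\frac yt,\qquad z=\frac xt-v_+\zeta .
\]
These functions are locally Lipschitz continuous, with
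\begin{equation}\label{der}
t\zeta_x=\rho,\qquad t\zeta_t=-m-\zeta,\qquad tz_x=1-v_+\rho,\qquad tz_t=v_+m-z .
\end{equation}
For $\zeta_0\ne0$ the set $\{\zeta=\zeta_0\}$ has measure zero. Indeed $\zeta_x=\zeta_t=0$ almost everywhere on it, which would give $\rho=m=\zeta_0=0$.

For the wave itself, $\zeta$ is the variable of section 2, and $z$ equals
\begin{equation}\label{zbar}
\bar z(\zeta)=\bar u+\zeta(\bar v-v_+),\qquad\mbox{with}\quad\bar z'=\bar v-v_+,\quad\zeta\bar z'=\bar z-\bar u .
\end{equation}
Fix $L$ so large that, in a neighborhood of $\{x\le-Lt\}$, both the solution and the wave equal $U_-$ and have $y=\rho_-x$. Put
\[
\av f(t)=\frac1t\int_{-Lt}^\infty\rho f\,dx .
\]
If $f$ depends only on $\zeta$, then $\av f=\int_{-\rho_-L}^\infty f\,d\zeta$.

Let $k,b$ be constants. Let $A,B,G,T$ be locally Lipschitz functions of $\zeta$ which are $C^1$ except at finitely many nonzero points. Define the following functions of $(v,u,z,\zeta)$:
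\begin{align*}
\cE={}&\tfrac12u^2+kzu+\tfrac b2z^2+e(v|v_+)-Au+B(v-v_+)-Gz,\\
\cS={}&(\mu-k)u^2+(k\mu+k-b)zu+bz^2+k\Pi(v,v_+)-(\mu A+\zeta A'-B'-G)u\\
&+A'(P(v)-p_+)+(\zeta B'+T)(v-v_+)-(G+\zeta G'-T')z .
\end{align*}
Both vanish at $(v,u,z)=(v_+,0,0)$. Their values at $(\bar v,\bar u,\bar z)(\zeta)$ are denoted by $\bar\cE(\zeta)$ and $\bar\cS(\zeta)$.

\begin{lemma}\label{Lid}
Let $\hat\nu$ be the projection of $\nu$ on the $t$-axis. In the sense of distributions on $(1,\infty)$,
\begin{equation}\label{id}
t\frac{d}{dt}\av\cE=-\av{\cS+\cE}+\int_{-\rho_-L}^\sigma(\bar\cS+\bar\cE)\,d\zeta+D(\sigma)-\hat\nu .
\end{equation}
\end{lemma}
\begin{proof}
Put $f_1=kz-A$ and $f_2=\frac b2z^2-Gz-v_+B$. Then $\rho\cE=\eta_++mf_1+\rho f_2+B$. Set
\[
\mathcal F=\psi_++(mu+p-p_+)f_1+mf_2-Tz .
\]
Since $U$ is bounded, we may multiply the equations \eqref{e1} by locally Lipschitz functions. By \eqref{nu} and \eqref{der},
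\begin{align*}
t\big[(\rho\cE)_t+\mathcal F_x\big]={}&-t\nu-\mu\rho u^2+m\big[k(u-z)+\zeta A'-\mu f_1\big]\\
&+(p-p_+)\big[k(1-v_+\rho)-\rho A'\big]\\
&+\rho\big[(bz-G)(u-z)+\zeta G'z+v_+\zeta B'\big]\\
&-(m+\zeta)B'-\rho T'z-T(1-v_+\rho)\\
={}&-t\nu-\rho\cS .
\end{align*}
We integrate over $x>-Lt$. All terms vanish for large $x$. On the line $x=-Lt$ the quantities $U,\zeta,z$ are constant. Hence
\[
t\frac d{dt}\av\cE=-\av{\cS+\cE}+\Gamma-\hat\nu,\qquad\Gamma=(L\rho\cE+\mathcal F)|_{x=-Lt}.
\]
The same identity, with the same constant $\Gamma$, holds for the wave. For the wave $\av\cE$ is constant and $\hat\nu=D(\sigma)dt$. This determines $\Gamma$ and gives \eqref{id}.
\end{proof}

\begin{lemma}\label{Lrel}
Put $w=u-\bar u(\zeta)$ and $Z=z-\bar z(\zeta)$. On any interval where
\begin{equation}\label{coef}
A=\bar u+k\bar z,\qquad B=P(\bar v)-p_+,\qquad G=k\bar u+b\bar z,\qquad T=kB,
\end{equation}
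we have
\begin{align}
\cE-\bar\cE&=\tfrac12w^2+kZw+\tfrac b2Z^2+e(v|\bar v),\label{Erel}\\
\cS-\bar\cS&=(\mu-k)w^2+(k\mu+k-b)Zw+bZ^2+k\Pi(v,\bar v)-q\bar vP(v|\bar v).\label{Srel}
\end{align}
\end{lemma}
\begin{proof}
Formula \eqref{Erel} follows by expanding its right side. The function $\cS$ is the sum of a quadratic polynomial in $(u,z)$ and a function of $v$. By \eqref{zbar} and \eqref{ode}, at $(\bar u,\bar z)$ we have
\[
\partial_u\cS=\mu\bar u-\zeta\bar u'+P(\bar v)'=0,\qquad \partial_z\cS=k\big(\mu\bar u-\zeta\bar u'+P(\bar v)'\big)=0 .
\]
Since $\zeta B'=-P'(\bar v)\bar u'$, the part depending on $v$ is
\begin{multline*}
k\big[\Pi(v,v_+)+(\bar v-v_+)(P(v)-p_+)+B(v-v_+)\big]\\
+\bar u'\big[P(v)-p_+-P'(\bar v)(v-v_+)\big].
\end{multline*}
Up to a function of $\zeta$ this equals $k\Pi(v,\bar v)+\bar u'P(v|\bar v)$, and $\bar u'=-q\bar v$.
\end{proof}

We measure the distance to the wave by $\cR=w^2+Z^2+e(v|\bar v)$. Considering $\rho\ge\rho_+/2$ and $\rho<\rho_+/2$ separately and using \eqref{equiv}, we find
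\[
|U-\bar U(\zeta)|^2+\min\{1,Z^2\}\le C\rho\cR .
\]
Now $Z=x/t-\bar\xi(\zeta)$. By \eqref{eul} and the Lipschitz continuity of the wave,
\begin{equation}\label{conv}
|U(x,t)-\tilde U(x/t)|^2\le C\rho\cR .
\end{equation}
This holds everywhere if the wave is continuous. If it has a shock, \eqref{conv} holds where $\zeta<\sigma$ and $x<\xi_*t$.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Here $\mu>2$, $D(\sigma)=0$, and $q\le q_*$ almost everywhere by Lemma \ref{Lq1}. We use \eqref{coef} on all of $\R$, with
\[
k=\theta+\gamma q_*,\qquad b=k(\mu+1-\theta).
\]
The assumptions on $\theta$ give
\[
\mu-k-\frac\theta2=\frac{\mu+2\gamma}{\gamma+1}-\frac{3\theta}2>0,\qquad 0<k<\mu-\frac\theta2\le\mu+1-\theta .
\]
So $b>k^2$, and $\cE-\bar\cE\ge c\cR$. By Lemma \ref{Lrel},
\begin{align*}
\cS-\bar\cS-\theta(\cE-\bar\cE)={}&\Big(\mu-k-\frac\theta2\Big)w^2+b\Big(1-\frac\theta2\Big)Z^2\\
&+\theta\big[\Pi(v,\bar v)-e(v|\bar v)\big]+\big[\gamma q_*\Pi(v,\bar v)-q\bar vP(v|\bar v)\big].
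\end{align*}
Each term is nonnegative, the last one by \eqref{alg}. Let $H=t\av{\cE-\bar\cE}$. Then \eqref{id} gives
\[
H'\le-\av{\cS-\bar\cS}\le-\theta H/t .
\]
Since $H$ is bounded on $(1,2)$, we obtain $\int\rho\cR\,dx\le CH\le Ct^{-\theta}$. The theorem follows from \eqref{conv}.
\end{proof}

\section{The estimates for the wave with a shock}
In this section $\rho_-/\rho_+>R_*$. We take
\[
k=\mu,\qquad b=\mu(\mu+2),\qquad \cD=\cS+\cE,\qquad d_0=D'(\sigma)=\tfrac12u_\sigma^2+e(v_+|v_\sigma).
\]
The $zu$ terms of $\cS$ and $\cE$ cancel, and
\begin{equation}\label{Dform}
\begin{split}
\cD={}&\tfrac12u^2+\tfrac{3b}2z^2+e(v|v_+)+\mu\Pi(v,v_+)\\
&-d_1u+d_2(P(v)-p_+)+d_3(v-v_+)-d_4z,
\end{split}
\end{equation}
where
\begin{alignat*}{2}
d_1&=(\mu+1)A+\zeta A'-B'-G,&\qquad d_2&=A',\\
d_3&=(\zeta B)'+T,& d_4&=2G+\zeta G'-T' .
\end{alignat*}
For $\zeta<\sigma$ we use the coefficients \eqref{coef}. Lemma \ref{Lrel} then gives
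\begin{equation}\label{Drel}
\begin{gathered}
\cD-\bar\cD=\tfrac12w^2+\tfrac{3b}2Z^2+W_\zeta(v),\\
W_\zeta(v)=e(v|\bar v)+\mu\Pi(v,\bar v)-q\bar vP(v|\bar v).
\end{gathered}
\end{equation}
We write $W_\sigma$ for the limit as $\zeta\uparrow\sigma$. By \eqref{qs}, $W_\sigma(v_+)=e(v_+|v_\sigma)$.

\begin{lemma}\label{Lin}
For $\zeta<\sigma$ and all $v>0$,
\begin{equation}\label{W1}
W_\zeta(v)\ge(\mu+1-\gamma q(\zeta))\,e(v|\bar v).
\end{equation}
For $0\le\zeta<\sigma$ we have $\bar\cD(\zeta)\le-d_0$. Moreover, $R^*$ and $\underline\rho$ can be chosen so that
\begin{equation}\label{W2}
W_\zeta(v)\ge c\,e(v|\bar v)\qquad(\zeta<\sigma)
\end{equation}
holds for all $v$ in cases {\rm(a)} and {\rm(b)} of Theorem \ref{T3}, and for $v\le1/\underline\rho$ in all cases.
\end{lemma}
\begin{proof}
By \eqref{alg}, $W_\zeta=(\mu-q)\Pi(v,\bar v)+(1-(\gamma-1)q)e(v|\bar v)$. Since $q<\mu$ and $\Pi(v,\bar v)\ge e(v|\bar v)$, we get \eqref{W1}. By \eqref{Phi} and \eqref{qb},
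\begin{equation}\label{W3}
W_\zeta(v)=e(v|\bar v)+\big(\mu\Phi(v/\bar v)-q\big)\bar vP(v|\bar v)\ge e(v|\bar v)\qquad\mbox{for }v\le v_+ .
\end{equation}
On $[0,\sigma)$ we have $\bar u\ge u_\sigma$ and $\bar v\le v_\sigma$. Evaluating \eqref{Drel} at $(v_+,0,0)$, where $\cD=0$, we find
\[
-\bar\cD\ge\tfrac12\bar u^2+e(v_+|\bar v)\ge d_0 .
\]

By \eqref{W1} and \eqref{qb}, the bound \eqref{W2} holds for all $v$ if $\gamma q_\sigma<\mu+1$. In case (a), $\gamma q_\sigma<\frac{2\gamma\mu}{\gamma+1}\le\mu+1$. As $\rho_-/\rho_+\to\infty$ we have $v_+/v_\sigma\to\infty$ by Step 2 above, so $\gamma q_\sigma\to\mu$ by \eqref{qs}. This gives $R^*$.

Finally, $(\bar v,q)$ stays in a compact set on which $\bar v\le v_\sigma<v_+$. By \eqref{W3} and continuity, $W_\zeta(v)\ge\frac12e(v|\bar v)$ for $v\le v_++\varepsilon$ if $\varepsilon>0$ is small. We set $\underline\rho=1/(v_++\varepsilon)$.
\end{proof}

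The front of the solution may run far ahead of the shock of the wave. So the coefficients have to be continued to all $\zeta>\sigma$. We choose the continuation so that the inequality $\bar\cD\le-d_0$ is reversed there, for all states at once. Put
\[
\omega=\frac{q_\sigma v_\sigma}{v_+-v_\sigma}>0,\qquad N=\mu+\omega,\qquad \beta=\frac{1-\omega}{N}.
\]
Then $N(1+\beta)=1+\mu$, $\beta>-1$ and $\beta N<1$. For $r=\zeta/\sigma\ge1$, let $\chi=e^{-N(r-1)}$ and
\begin{equation}\label{ext}
\begin{gathered}
A=u_\sigma\chi,\qquad B=\sigma u_\sigma\Big(\frac{1+\mu+\beta(1-\chi)}{r}-\mu\Big),\\
G=\frac{\mu u_\sigma}{r^2},\qquad T=\mu\sigma u_\sigma .
\end{gathered}
\end{equation}
By \eqref{RH}, $\bar z(\sigma)=0$, and \eqref{ext} agrees with \eqref{coef} at $\zeta=\sigma$. So Lemma \ref{Lid} applies.

\begin{lemma}\label{Lout}
For $\zeta>\sigma$ and all $(v,u,z)$,
\begin{equation}\label{out}
\cD+d_0\ge\tfrac12(u-d_1)^2+\tfrac{3b}2z^2+\chi W_\sigma(v).
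\end{equation}
The function $d_1$ is smooth on $[\sigma,\infty)$, and $d_1(\sigma+)=u_\sigma$.
\end{lemma}
\begin{proof}
At $\sigma-$ we have $\sigma\bar u'=-\omega u_\sigma$ and $\sigma\bar z'=-u_\sigma$. By \eqref{ode}, $B'=-Nu_\sigma$ there. Hence
\[
d_2(\sigma-)=-Nu_\sigma/\sigma,\qquad d_3(\sigma-)=\beta N\sigma u_\sigma .
\]
For $\zeta>\sigma$, substitution of \eqref{ext} gives $d_2=\chi d_2(\sigma-)$, $d_3=\chi d_3(\sigma-)$, $d_4=0$, and
\[
\frac{r^2d_1}{u_\sigma}=1+\beta(1-\chi)-N\chi\,r(r-1)(r-\beta).
\]
Since $\beta N<1$ and $0\le1-\chi\le N(r-1)$, the right side is at most
\[
1+(r-1)+r(r-1)=r^2 .
\]
Since $\beta>-1$ and $N(r-1)\chi\le1/e$, it is at least $-2r^2/e$. Thus $|d_1|\le u_\sigma$.

Let $V_0=e(v|v_+)+\mu\Pi(v,v_+)\ge0$. At $\zeta=\sigma-$, the part of \eqref{Dform} depending on $v$ is $W_\sigma(v)-W_\sigma(v_+)$, by \eqref{Drel}. For $\zeta>\sigma$ it is therefore
\[
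(1-\chi)V_0+\chi\big(W_\sigma(v)-e(v_+|v_\sigma)\big)\ge\chi W_\sigma(v)-e(v_+|v_\sigma).
\]
Adding $\frac12u^2-d_1u\ge\frac12(u-d_1)^2-\frac12u_\sigma^2$ proves \eqref{out}.
\end{proof}

Now let $U$ have an admissible front $h$. We consider only times so large that $h(t)>0$ and, in case (c), $\rho\ge\underline\rho$. Put
\[
\alpha(t)=\zeta(h(t),t)=\frac{\rho_+h(t)}{t},\qquad
\cG(t)=\av\cE-\int_{-\rho_-L}^\sigma\bar\cE\,d\zeta+D(\alpha)-D(\sigma).
\]
The functions $\alpha$, $t\alpha'=\rho_+h'-\alpha$ and $\cG$ are bounded. Let $\av\cdot_1$ and $\av\cdot_2$ be the parts of $\av\cdot$ coming from the sets
\[
\Omega_1=\{-Lt<x<h(t),\ \zeta<\sigma\},\qquad \Omega_2=\{x<h(t),\ \zeta>\sigma\}.
\]
For $x>h(t)$ we have $(v,u,z)=(v_+,0,0)$. Hence, for $f=\cE$ and for $f=\cD$,
\begin{equation}\label{split}
\begin{split}
&\av f-\int_{-\rho_-L}^\sigma\bar f\,d\zeta+D(\alpha)-D(\sigma)\\
&\qquad=\av{f-\bar f}_1+\av{f+d_0}_2-\int_{\min\{\alpha,\sigma\}}^\sigma(\bar f+d_0)\,d\zeta+D(\alpha|\sigma).
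\end{split}
\end{equation}

\begin{lemma}\label{LG}
For all values of the parameters,
\begin{equation}\label{lyap}
t\cG'\le-\av{\cD-\bar\cD}_1-\av{\cD+d_0}_2-D(\alpha|\sigma).
\end{equation}
\end{lemma}
\begin{proof}
By convexity,
\[
t\frac{d}{dt}D(\alpha)=D'(\alpha)(\rho_+h'-\alpha)\le D(\rho_+h')-D(\alpha).
\]
We add this to \eqref{id}. By \eqref{front}, the term $D(\rho_+h')$ is absorbed by $\hat\nu$. So $-t\cG'$ is at least the left side of \eqref{split} with $f=\cD$. It remains to use $\bar\cD+d_0\le0$ on $[0,\sigma)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $\cR_\sigma=(u-u_\sigma)^2+z^2+e(v|v_\sigma)$ and
\[
K(t)=\av\cR_1+\av{\cR_\sigma}_2 .
\]
On $\Omega_1$ we have $\cD-\bar\cD\ge c\cR$, by \eqref{Drel} and \eqref{W2}. On $\Omega_2$ the variable $\zeta$ is bounded, so $\chi\ge c$. There \eqref{out} and \eqref{W2} give both
\[
\cD+d_0\ge0\qquad\mbox{and}\qquad \cR_\sigma\le C(\cD+d_0)+C(\zeta-\sigma).
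\]
Also $\av{\zeta-\sigma}_2\le\frac12(\alpha-\sigma)^2$, and $D(\alpha|\sigma)\ge c(\alpha-\sigma)^2$ by Lemma \ref{LD}. Thus \eqref{lyap} yields
\begin{equation}\label{G1}
t\cG'\le-c\big(K+(\alpha-\sigma)^2\big).
\end{equation}

Next we estimate $\cG$ itself, using \eqref{split} with $f=\cE$. Since $b>k^2$, $\cE-\bar\cE$ is comparable to $\cR$ on $\Omega_1$. Evaluating \eqref{Erel} at $(v_+,0,0)$ shows that $\bar\cE(\sigma-)=-d_0$. This has two consequences. First, $|\bar\cE+d_0|\le C(\sigma-\zeta)$ on $[0,\sigma)$. Second, $\cE+d_0$ is comparable to $\cR_\sigma$ at $\zeta=\sigma$. On $\Omega_2$, replacing $\zeta$ by $\sigma$ in the coefficients changes $\cE$ by at most $C(\zeta-\sigma)(1+\cR_\sigma)$, because $|u|+|z|+v\le C(1+\cR_\sigma)$. Therefore
\begin{equation}\label{G2}
|\cG|\le C\big(K+(\alpha-\sigma)^2\big),
\end{equation}
and
\begin{equation}\label{G3}
\cG\ge cK-C(\alpha-\sigma)^2\qquad\mbox{if $|\alpha-\sigma|$ is small.}
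\end{equation}

By \eqref{G1} and \eqref{G2}, $t\cG'\le-3\delta|\cG|$ for some $\delta\in(0,1)$. We use the nonincreasing representative of $\cG$. If it were negative at some time, it would tend to $-\infty$, whereas it is bounded. So $0\le\cG\le Ct^{-3\delta}$, and \eqref{G1} gives
\[
\int_t^\infty(\alpha(t')-\sigma)^2\frac{dt'}{t'}\le Ct^{-3\delta}.
\]
Since $\alpha$ is a Lipschitz function of $\ln t$, the left side is at least $c|\alpha(t)-\sigma|^3$. Hence $|\alpha-\sigma|\le Ct^{-\delta}$. This is the estimate for $h$, since $h/t-\xi_*=v_+(\alpha-\sigma)$. By \eqref{G3}, $K\le Ct^{-2\delta}$ for large $t$.

The interval between $h(t)$ and $\xi_*t$ has length at most $Ct^{1-\delta}$, and
\[
|\Omega_2|=t\av v_2\le Ct\av{1+\cR_\sigma}_2\le Ct^{1-\delta}.
\]
Outside these two sets, either $U(x,t)=\tilde U(x/t)$, or $x\in\Omega_1$ and \eqref{conv} applies. Consequently $\|U(\cdot,t)-\tilde U(\cdot/t)\|^2\le Ct^{1-\delta}$. Undoing the translation made in section 3 changes the wave by a function which is bounded in $L^2$, so the estimate is unaffected.
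\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
If $\rho_-/\rho_+\le R_*$, then $\mu>2$ and the wave itself is a global Lipschitz solution.

Let $\rho_-/\rho_+>R_*$, and suppose that $U$ is a global continuous entropy solution. By Proposition \ref{P1} it has an admissible front with $h'=c_+$. So $\alpha\to a_+<\sigma$, and $\Omega_2$ is empty for large $t$. By Lemma \ref{Lq2} and the continuity of $q$ at $a_+$, we also have $q\le\mu/\gamma$ on $\Omega_1$ for large $t$. Then $\cD-\bar\cD\ge0$ on $\Omega_1$ by \eqref{W1}, and \eqref{lyap} gives $t\cG'\le-D(\alpha|\sigma)\le-c$. This is impossible, since $\cG$ is bounded.
\end{proof}

\appendix
\section{Proof of Proposition \ref{P1}}
\emph{Proof of} (i). We use the fractional step Godunov scheme of \cite{DCL}, on a grid which follows the front. Let $\vartheta=(\gamma-1)/2$, and choose $K_0$ such that the compact convex set
\[
\Sigma=\{(\rho,m):\ \rho\ge0,\ |m|+\rho^{1+\vartheta}/\vartheta\le K_0\rho\}
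\]
contains the values of $U_0$. We need three known facts about the system without damping.

\begin{enumerate}
\item[(F1)] A Riemann problem with data in $\Sigma$ has a solution with values in $\Sigma$. Its wave speeds are bounded by a constant $\Lambda_0$, and its shocks dissipate every convex entropy \cite{Da2,DCL}.
\item[(F2)] The weak entropies are
\[
\eta^f=\rho\int_{-1}^1f(u+s\rho^\vartheta/\vartheta)(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}ds,\qquad f\in C^2,
\]
with fluxes $\psi^f$. They are convex when $f$ is convex, and $\eta$ corresponds to a quadratic $f$ \cite{LPT}. In particular $\nabla\eta^f$ is bounded on $\Sigma$, and $C\eta\pm\eta^f$ is convex on $\Sigma$ for large $C$.
\item[(F3)] Let $U^\ell$ take values in $\Sigma$. If $\eta^f(U^\ell)_t+\psi^f(U^\ell)_x$ is precompact in $H^{-1}_{loc}$ for every $f$, then a subsequence of $U^\ell$ converges almost everywhere \cite{DCL,Di2,LPS,LPT}.
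\end{enumerate}

Let $\ell>0$, $t_i=1+i\ell/(2\Lambda_0)$ and $h^\ell(1)=x_1$. Suppose that $U_i^-=U^\ell(\cdot,t_i-)$ is known and equals $U_+$ for $x>h^\ell(t_i)$; for $i=0$ it is the initial datum. Let $\hat U_i$ be the function obtained by averaging $U_i^-$ over the cells of the grid $h^\ell(t_i)+\ell\mathbb Z$. Multiply its momentum by $(t_i/t_{i+1})^\mu$. Then solve the undamped Riemann problems at the nodes on $(t_i,t_{i+1})$. All three operations preserve $\Sigma$.

If the Riemann solution at the node $h^\ell(t_i)$ contains a 2-shock, let $h^\ell$ follow it. Otherwise no wave from that node is faster than $c_+$, and we let $h^\ell$ move with speed $c_+$. Let $\nu^\ell$ be the energy dissipation of all the shocks. By construction,
\begin{equation}\label{A1}
\begin{gathered}
c_+\le(h^\ell)'\le\Lambda_0,\qquad U^\ell=U_+\ \mbox{ for }x>h^\ell(t),\\
\nu^\ell(\R\times J)\ge\int_JD(\rho_+(h^\ell)')\,dt .
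\end{gathered}
\end{equation}

Fix $t^*>1$; the constants below depend on it. For $t\le t^*$, $U^\ell=U_\pm$ outside an interval independent of $\ell$. The energy flux vanishes there, and the damping step decreases the energy. Hence
\[
\nu^\ell(\R\times(1,t^*))+\sum_{t_i\le t^*}\int\eta(U_i^-|\hat U_i)\,dx\le C .
\]
Cells with zero average density contribute nothing. With $r=\max\{2,\gamma\}$ we have $|U-V|^r\le C\eta(U|V)$ on $\Sigma$. So H\"older's inequality gives
\begin{equation}\label{A2}
\sum_{t_i\le t^*}\int|U_i^--\hat U_i|\,dx\le C\ell^{-1+1/r}.
\end{equation}

The distribution $\eta^f(U^\ell)_t+\psi^f(U^\ell)_x$ is the sum of the shock terms and of
\[
\sum_i\delta_{t=t_i}\Big[-\eta^f(U_i^-|\hat U_i)+O(\ell)-\nabla\eta^f(\hat U_i)\cdot(U_i^--\hat U_i)\Big],
\]
where $O(\ell)$ comes from the damping step. By (F1) and (F2), all terms but the last are locally uniformly bounded measures. The last term has mean zero on each cell. By \eqref{A2}, its action on a test function $\phi$ is at most $C\ell^{\epsilon-1+1/r}\|\phi\|_{C^\epsilon}$, which tends to zero for $1-1/r<\epsilon<1$. So the whole expression is precompact in $W^{-1,l}_{loc}$ for some $l\in(1,2)$. It is also bounded in $W^{-1,\infty}$, hence precompact in $H^{-1}_{loc}$ by interpolation.

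By (F3), along a subsequence $U^\ell\to U$ almost everywhere. We may also assume that $h^\ell\to h$ locally uniformly and $\nu^\ell\rightharpoonup\nu^0$. The function equal to $\hat U_i$ on $[t_i,t_{i+1})$ converges weakly to $U$, because it differs from $U^\ell$ by $O(\ell)$ when tested with a $C^1_c$ function of $x$. The averaging errors in the two equations are $O(\ell^{1/r})$ by \eqref{A2}. Therefore $U$ is a weak solution of \eqref{e1}.

The damping step changes the energy density by
\[
-\mu\frac{t_{i+1}-t_i}{t_i}\,\frac{\hat m_i^2}{\hat\rho_i}+O(\ell^2),
\]
and the convex function $m^2/\rho$ gives a weakly lower semicontinuous functional. Passing to the limit in the energy balance, we obtain the energy inequality, with $\nu\ge\nu^0$. Finally $D$ is convex and $(h^\ell)'\rightharpoonup h'$. Testing \eqref{A1} with nonnegative functions in $C_c(1,\infty)$ and letting $\ell\to0$ yields \eqref{front}.

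\medskip
\emph{Proof of} (ii). The argument is close to the construction of shifts in \cite{LV}. Let $\mathcal H$ be the set of Lipschitz functions $g$ such that $g(1)=x_1$, $c_+\le g'\le\Lambda$, and $U=U_+$ almost everywhere in $\{x>g(t)\}$. It is not empty by Lemma \ref{Lfs}. Its pointwise infimum $h$ is the infimum of a countable subfamily, so $h\in\mathcal H$.

Put $V(U)=\max\{c_+,\psi_+/\eta_+\}\le\Lambda$ for $U\ne U_+$, and $V(U_+)=c_+$. The quadratic parts of $\eta_+$ and $\psi_+$ at $U_+$ are
\[
\frac{\rho_+}2u^2+\frac{c_+^2}{2\rho_+}(\rho-\rho_+)^2\qquad\mbox{and}\qquad c_+^2(\rho-\rho_+)u .
\]
So $V$ is continuous at $U_+$. Let $V_\varepsilon(t)$ be the essential supremum of $V(U(x,t))$ over $|x-h(t)|<\varepsilon$.

Given $t_0>1$, let $g=h$ on $[1,t_0]$, $g'=V_\varepsilon$ on $(t_0,t_0+\frac\varepsilon{2\Lambda})$, and $g'=\Lambda$ afterwards. Let $\phi$ be smooth and nondecreasing, with $\phi=0$ on $(-\infty,0]$, $\phi>0$ on $(0,\infty)$ and $\phi=1$ on $[\varepsilon/2,\infty)$. Then
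\[
\frac d{dt}\int\eta_+\phi(x-g(t))\,dx\le\int(\psi_+-g'\eta_+)\phi'(x-g(t))\,dx\le0 .
\]
The integral on the left vanishes for $t<t_0$, and hence for all $t$. So $g\in\mathcal H$ and $h\le g$. Since $t_0$ is arbitrary, $h'\le V_\varepsilon$ almost everywhere.

Let $U_l(t)$ be the left limit of $U(\cdot,t)$ at $h(t)$. For almost every $t$ with $U_l=U_+$, letting $\varepsilon\to0$ gives $h'=c_+$, so that $D(\rho_+h')=0$. This settles the continuous case.

In general, we use test functions concentrating on the curve $x=h(t)$. By dominated convergence, $U_l$, $U_+$ and $h'$ satisfy the Rankine--Hugoniot relations for almost every $t$, and $\nu$ has density $\psi_+(U_l)-h'\eta_+(U_l)$ on the curve. Suppose that $U_l\ne U_+$, and put $j=\rho_+h'\ge a_+$. The jump relations give $\rho_l(h'-u_l)=j$, so $\rho_l>0$, and $j^2=(P(v_l)-p_+)/(v_+-v_l)$. By the strict convexity of $P$, this forces $v_l<v_+$ and $j>a_+$. So $U_l$ is the state \eqref{RH}, and the density equals $D(j)$. This proves \eqref{front}.\qed

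\end{document}
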